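\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\+}{\mathbin{\dot{+}}}
\newcommand{\minus}{\mathbin{\dot{-}}}
\newcommand{\h}{\mathfrak{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hb}{\operatorname{hb}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\EU}{\operatorname{EU}}
\newcommand{\CU}{\operatorname{CU}}

\title{The optimal sandwich for subgroups of classical-like groups normalised by a relative elementary subgroup}
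\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(R,\Delta)$ be a commutative Hermitian form ring and $n\geq 3$. We show that every subgroup $H$ of $\U_{2n+1}(R,\Delta)$ normalised by $\EU_{2n+1}((R,\Delta),(I,\Omega))$ satisfies
\[\EU_{2n+1}((R,\Delta),(JI^{6},\Omega_{\min}^{JI^6}\+\Sigma\circ I^{6}))\leq H \leq \CU_{2n+1}((R,\Delta),(J,\Sigma))\]
for some odd form ideal $(J,\Sigma)$. This was previously known with exponent $12$ for $n=3$ and $10$ for $n\geq 4$. We also show that the exponent $6$ is best possible for every $n\geq 3$. A sharper sandwich theorem for subnormal subgroups follows.
\end{abstract}

\section{Introduction}
A subgroup $H$ of a group $G$ is \textit{subnormal} if it can be joined to $G$ by a chain $H=H_0\lhd H_1\lhd\dots\lhd H_d=G$, in which case we write $H\lhd_d G$. Let $R$ be a commutative ring and $n\geq 3$. J.~Wilson \cite{wilson} showed in 1972 that any $H\lhd_d\GL_n(R)$ lies between the relative elementary subgroup of level $J^k$ and the full congruence subgroup of level $J$, for some ideal $J$ and an exponent $k$ bounded in terms of $d$. Smaller exponents were found by L.~Vaserstein \cite{vas1,vas2} and N.~Vavilov \cite{vavilov}. Results of this kind are deduced from a description of the subgroups normalised by a relative elementary subgroup.

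For Bak's hyperbolic unitary groups $\U_{2n}(R,\Lambda)$ such subgroups were studied by G.~Habdank \cite{habdank}, Z.~Zhang \cite{zhang} and H.~You \cite{you}. In Zhang's theorem, for instance, $n\geq 4$, $2$ is invertible, and the two levels of the sandwich differ by the eighth power of the normalising ideal times its form parameter. The improvement of these bounds is among the problems discussed by Vavilov and Zhang in \cite{vz}.

The odd-dimensional unitary groups $\U_{2n+1}(R,\Delta)$ of A.~Bak and R.~Preusser \cite{bp} include the groups $\U_{2n}(R,\Lambda)$ and the classical Chevalley groups. Preusser \cite{preusser} proved that if $R$ is commutative, $n\geq 3$ and $H\leq \U_{2n+1}(R,\Delta)$ is normalised by $\EU_{2n+1}((R,\Delta),(I,\Omega))$, then
\begin{equation}\label{sandwich}
\EU_{2n+1}((R,\Delta),(JI^{k},\Omega_{\min}^{JI^k}\+\Sigma\circ I^{k}))\leq H \leq \CU_{2n+1}((R,\Delta),(J,\Sigma))
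\end{equation}
for some odd form ideal $(J,\Sigma)$, with $k=12$ if $n=3$ and $k=10$ if $n\geq 4$. To our knowledge these are the best exponents available in this generality.

In this article we determine the least exponent for which \eqref{sandwich} always holds. It is $k=6$, for every $n\geq 3$. Theorem \ref{main} proves \eqref{sandwich} with $k=6$, and Theorem \ref{sharp} shows that it fails with $k=5$, already for an even-dimensional unitary group over a finite ring. For subgroups $H\lhd_d\U_{2n+1}(R,\Delta)$, Theorem \ref{subnormal} replaces the exponents $\frac{12^d-1}{11}$ and $\frac{10^d-1}{9}$ of \cite{preusser} by $\frac{6^d-1}{5}$. We do not claim that this last number is optimal.

The proof uses the filtration by the congruence subgroups of levels $JI^m$. On its successive quotients group commutators become Lie brackets, and there a transvection can be isolated with few commutators. Each extraction leaves an error, which lies deeper in the filtration. We push the errors down until Preusser's theorem absorbs them. Thus we use his theorem as an input, although any finite exponent would serve. The counterexample comes from a computation of traces modulo $4$.

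Sections 2 and 3 fix the notation and collect the definitions and known results that we need. In Section 4 we compute the levels of certain commutators. Section 5 contains the proofs of Theorems \ref{main} and \ref{subnormal}, and Section 6 the proof of Theorem \ref{sharp}.

\section{Notation}
For elements of a group we put ${}^hg=hgh^{-1}$, $g^h=h^{-1}gh$ and $[g,h]=ghg^{-1}h^{-1}$. For square matrices we write $\{X,Y\}=XY-YX$ for the Lie bracket. The identity matrix is $e$, the matrix units are $e^{ij}$, and the entries of $\sigma^{-1}$ are $\sigma'_{ij}$. All rings are commutative with $1$. For ideals $K$ and $I$ we put $K:I=\{x\mid xI\subseteq K\}$ and $I^0=R$. Throughout, $n\geq 3$.

\section{Odd-dimensional unitary groups}
The definitions in this section are those of \cite{bp} and \cite{preusser}, specialised to commutative rings. Statement numbers for \cite{preusser} refer to the arXiv version.

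\subsection{Hermitian form rings and odd form ideals}
Let $R$ be a ring with an involution $x\mapsto\bar x$, and let $\lambda,\mu\in R$ satisfy $\lambda\bar\lambda=1$ and $\mu=\bar\mu\lambda$. The \textit{Heisenberg group} $\h$ is $R\times R$ with the operations
\[(y,z)\+(y',z')=(y+y',z+z'-\bar y\mu y'),\qquad (y,z)\circ a=(ya,\bar aza).\]
Inverses are denoted by $\minus$. For $\Gamma\subseteq\h$ and $K\subseteq R$, $\Gamma\circ K$ is the subgroup generated by the elements $\alpha\circ a$ with $\alpha\in\Gamma$, $a\in K$. We abbreviate the central element $(0,x-\bar x\lambda)$ by $\br{x}$, and put $\br{K}=\{\br{x}\mid x\in K\}$.

An \textit{odd form parameter} is a $\circ$-stable subgroup $\Delta$ with
\[\br{R}\subseteq\Delta\subseteq\{(y,z)\mid \bar y\mu y+z+\bar z\lambda=0\}.\]
The pair $(R,\Delta)$ is a \textit{Hermitian form ring}. Let $J_\Delta$ be the ideal of first components of elements of $\Delta$. An \textit{odd form ideal} $(K,\Gamma)$ consists of an involution invariant ideal $K$ and a $\circ$-stable subgroup $\Gamma$ with
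\[\Omega^K_{\min}:=\br{K}\+\Delta\circ K\ \subseteq\ \Gamma\ \subseteq\ \{(y,z)\in\Delta\mid \overline{J_\Delta}\mu y\subseteq K,\ z\in K\}.\]
The commutator of $(y,z)$ and $(y',z')$ is $\br{\bar y'\mu y}$. Hence $\Gamma$ commutes with $J_\Delta\times R$ modulo $\br{K}$, and in particular is normal in this group. For $\alpha=(y,z)\in\Delta$ we have
\begin{equation}\label{circ}
\alpha\circ(a+b)=\alpha\circ a\+\alpha\circ b\+\br{\bar bza}.
\end{equation}
So the class of $\alpha\circ a$ modulo $\Omega^K_{\min}$ depends only on $a$ modulo $K$. For an involution invariant ideal $I$ put
\[(K,\Gamma)\ast I=(KI,\Omega_{\min}^{KI}\+\Gamma\circ I).\]
By \eqref{circ}, $((K,\Gamma)\ast I)\ast I'=(K,\Gamma)\ast II'$.

\subsection{The odd-dimensional unitary group}
Let $M=R^{2n+1}$ have the basis $e_1,\dots,e_n,e_0,e_{-n},\dots,e_{-1}$. The indices in $\Theta_{\hb}=\{\pm1,\dots,\pm n\}$ are called \textit{hyperbolic}, and \emph{a letter used as a basis index always stands for a hyperbolic index}. Let $\epsilon(i)$ be the sign of $i$ and $\lambda_{ij}=\lambda^{(\epsilon(j)-\epsilon(i))/2}$. The submatrix of $\sigma$ with hyperbolic row and column indices is $\sigma_{\hb}$. Set
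\[f(u,v)=\sum_{i=1}^n\bar u_iv_{-i},\qquad B(u,v)=f(u,v)+\bar u_0\mu v_0+\lambda\overline{f(v,u)},\]
and $Q(u)=(u_0,f(u,u))\in\h$. Then $Q(ua)=Q(u)\circ a$ and
\begin{equation}\label{Qsum}
Q(u+v)=Q(u)\+Q(v)\+(0,B(u,v))\+\br{f(v,u)}.
\end{equation}
For $\sigma\in\GL_{2n+1}(R)$ and $w\in M$ put $\delta_\sigma(w)=Q(\sigma w)\minus Q(w)$, so that
\begin{equation}\label{cocycle}
\delta_{\sigma\tau}(w)=\delta_\sigma(\tau w)\+\delta_\tau(w).
\end{equation}
The group $\U_{2n+1}(R,\Delta)$ consists of all $\sigma$ which preserve $B$ and satisfy $\delta_\sigma(M)\subseteq\Delta$. Its elements satisfy
\begin{equation}\label{inverse}
\sigma'_{ij}=\lambda_{ij}\bar\sigma_{-j,-i}.
\end{equation}
They preserve $M_0=\{w\in M\mid w_0\in J_\Delta\}$. Therefore, for each involution invariant ideal $K$, they preserve
\begin{align*}
M(K)&=\{w\in M_0\mid B(M_0,w)\subseteq K\}\\
&=\{w\in M_0\mid w_i\in K\text{ for all }i\in\Theta_{\hb},\ \overline{J_\Delta}\mu w_0\subseteq K\}.
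\end{align*}
We say that $\sigma$ is \textit{the scalar $s$ modulo $K$} if $\sigma w-ws\in M(K)$ for all $w\in M_0$. In that case $\bar ss\equiv B(\sigma e_1,\sigma e_{-1})=1 \bmod K$.

\subsection{The elementary subgroup and the relative subgroups}
The \textit{short root transvections} are
\[T_{ij}(x)=e+A_{ij}(x),\qquad A_{ij}(x)=xe^{ij}-\lambda_{ij}\bar xe^{-j,-i}\qquad(i\neq\pm j,\ x\in R).\]
We parametrise the \textit{extra short root transvections} by $\alpha=(y,z)\in\Delta$ as follows:
\[S_i(\alpha)=\begin{cases}e+ye^{0,-i}-\bar y\mu e^{i0}+ze^{i,-i}&\text{if }i<0,\\ e+ye^{0,-i}-\bar\lambda\bar y\mu e^{i0}+\bar ze^{i,-i}&\text{if }i>0.\end{cases}\]
In \cite{bp} these are $T_i(y,z)$ and $T_i(y,\bar z)$, respectively. The map $S_i$ is a homomorphism for $i<0$ and an antihomomorphism for $i>0$. The definition of $Q$ gives
\begin{equation}\label{deltaS}
\delta_{S_i(\alpha)}(w)=\begin{cases}\alpha\circ w_{-i}&\text{if }i<0,\\ \alpha\circ w_{-i}\+\br{\bar w_{-i}\bar y\mu w_0}&\text{if }i>0.\end{cases}
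\end{equation}
The two kinds of transvections generate $E:=\EU_{2n+1}(R,\Delta)$.

Let $(K,\Gamma)$ be an odd form ideal. We drop $2n+1$ and $(R,\Delta)$ from the names of the relative subgroups.
\begin{itemize}
\item $E(K,\Gamma)=\EU_{2n+1}((R,\Delta),(K,\Gamma))$ is the normal closure in $E$ of all $T_{ij}(x)$ with $x\in K$ and all $S_i(\alpha)$ with $\alpha\in\Gamma$. We put $E(K)=E(K,\Omega^K_{\min})$.
\item $\U(K,\Gamma)$ consists of all $\sigma\in\U_{2n+1}(R,\Delta)$ with $\sigma_{\hb}\equiv e\bmod K$ and $\delta_\sigma(M_0)\subseteq\Gamma$.
\item $\CU(K,\Gamma)$ consists of all $\sigma\in\U_{2n+1}(R,\Delta)$ which normalise $\U(K,\Gamma)$ and satisfy $[\sigma,E]\leq\U(K,\Gamma)$.
\end{itemize}
By \cite[Lemma 28]{bp}, it suffices to check the condition on $\delta_\sigma$ on the vectors $e_l$ $(l\in\Theta_{\hb})$ and $e_0y$ $(y\in J_\Delta)$. We call these the \textit{test vectors}. By \cite[Corollary 36]{bp}, $E$ normalises $\U(K,\Gamma)$, and so $E(K,\Gamma)\leq\U(K,\Gamma)\leq\CU(K,\Gamma)$.

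Any $\sigma\in\U(K,\Gamma)$ is the scalar $1$ modulo $K$. Indeed, for $w\in M_0$ the coordinate $(\sigma w-w)_0$ is the first component of $\delta_\sigma(w)\in\Gamma$. In particular $\sigma^{\pm1}e_l-e_l\in M(K)$, and hence also $B(e_l,\sigma w-w)=B(\sigma^{-1}e_l-e_l,w)\in K$.

The relations in \cite[Lemma 20]{bp} yield the following lemma.

\begin{lemma}\label{relations}
Let $(K,\Gamma)$ be an odd form ideal, $I$ an involution invariant ideal, $\alpha\in\Gamma$ and $\beta\in\Delta$.
\begin{enumerate}[(i)]
\item $T_{ij}(x)=T_{-j,-i}(-\lambda_{ij}\bar x)$ and $T_{ij}(x)T_{ij}(y)=T_{ij}(x+y)$.
\item $[T_{ij}(x),T_{jk}(y)]=T_{ik}(xy)$ if $i\neq\pm k$.
\item $[T_{ij}(x),S_k(\beta)]=e$ if $k\neq j,-i$.
\item $[T_{ij}(x),S_j(\alpha)]\in S_i(\alpha\circ\lambda_{ij}\bar x)E(KI)$ if $x\in I$.
\item $[S_i(\beta),S_j(\alpha)]\in E(K)$ if $i\neq\pm j$.
\item For any fixed $i\neq\pm j$, $E(K)$ is the normal closure of $T_{ij}(K)$ in $E$.
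\end{enumerate}
\end{lemma}

Commutative rings are quasifinite, so the standard commutator formulas hold.

\begin{theorem}[{\cite[Theorem 39]{bp}}]\label{scf}
$[\CU(K,\Gamma),E]=[E(K,\Gamma),E]=E(K,\Gamma)$ for every odd form ideal $(K,\Gamma)$.
\end{theorem}

\subsection{The upper level}
The following is \cite[Definition 25]{preusser}, where the generators of $J$ are listed entry by entry.

\begin{definition}\label{level}
Let $H\leq\U_{2n+1}(R,\Delta)$. Let $J$ be the smallest involution invariant ideal modulo which all elements of $H$ are scalars. Let $\Sigma$ be the smallest $\circ$-stable subgroup of $\h$ containing $\Omega^J_{\min}$ and the elements
\[Q(\sigma e_i),\qquad (Q(\sigma e_0)\minus(1,0))\circ y\+(y,z)\minus(y,z)\circ\sigma_{ii},\]
where $\sigma\in H$, $i\in\Theta_{\hb}$ and $(y,z)\in\Delta$. The odd form ideal $\lev(H)=(J,\Sigma)$ is the \textit{upper level} of $H$.
\end{definition}

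\begin{theorem}[{\cite[Proposition 32, Corollary 34, Theorems 42 and 48]{preusser}}]\label{known}
Let $H\leq\U_{2n+1}(R,\Delta)$.
\begin{enumerate}[(i)]
\item $\lev(H)$ is the smallest odd form ideal $(J,\Sigma)$ with $H\leq\CU(J,\Sigma)$.
\item $\lev(H^\tau)=\lev(H)$ for all $\tau\in E$.
\item If $H$ is normalised by $E(I,\Omega)$, then $E(\lev(H)\ast I^{12})\leq H$.
\end{enumerate}
\end{theorem}

\section{The level of a commutator}
In this section $(K,\Gamma)$ is an odd form ideal and $I$ an involution invariant ideal.

\begin{lemma}\label{comm}
Suppose that $\sigma\in\U_{2n+1}(R,\Delta)$ is the scalar $s$ modulo $K$ and that $Q(\sigma e_l)\in\Gamma$ for all $l$. Let $a\in I$ and $h=[\sigma,T_{ij}(a)]$.
\begin{enumerate}[(i)]
\item $h\in\U((K,\Gamma)\ast I)$.
\item For all $w\in M_0$,
\[\delta_h(w)\equiv Q(\sigma e_i)\circ a\bar sw_j\+Q(\sigma e_{-j})\circ(-\lambda_{ij}\bar a\bar sw_{-i})\bmod\Omega^{KI}_{\min}.\]
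\item If $w$ is a test vector other than $e_j$ and $e_{-i}$, then $\delta_h(w)\in\Gamma\circ KI\+\br{K^2I}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $t=T_{ij}(a)$ and $w\in M_0$. Put
\[u=\sigma e_i,\quad v=\sigma e_{-j},\quad w'=\sigma^{-1}w,\quad b=aw'_j,\quad c=-\lambda_{ij}\bar aw'_{-i}.\]
Then $htw=\sigma t\sigma^{-1}w=ub+vc+w$. Moreover $B(u,v)=0$ and
\[(0,B(ub+vc,w))=(0,\bar bB(e_i,w')+\bar cB(e_{-j},w'))=\br{\lambda^{(1-\epsilon(i))/2}\bar bw'_{-i}}.\]
Two applications of \eqref{Qsum} give $\delta_{ht}(w)=Q(u)\circ b\+Q(v)\circ c\+\br{\Phi_\sigma(w)}$, where
\[\Phi_\sigma(w)=\bar cf(v,u)b+f(w,u)b+f(w,v)c+\lambda^{(1-\epsilon(i))/2}\bar bw'_{-i}.\]
The case $\sigma=e$ shows that
\begin{equation}\label{deltaT}
\delta_{T_{ij}(a)}(w)=\br{\Phi_e(w)},\qquad \Phi_e(w)\in Ra\bar w_{-i}w_j+R\bar aw_{-i}\bar w_j.
\end{equation}
Hence, by \eqref{cocycle},
\begin{equation}\label{deltah}
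\delta_h(tw)=Q(u)\circ b\+Q(v)\circ c\+\br{\Phi_\sigma(w)-\Phi_e(w)}.
\end{equation}
Modulo $M(K)$ we have $u\equiv e_is$, $v\equiv e_{-j}s$ and $w'\equiv w\bar s$. Since $s\bar s\equiv1\bmod K$, the element $\Phi_\sigma(w)-\Phi_e(w)$ and the hyperbolic coordinates of $htw-tw$ lie in $KI$. Also $b,c\in I$. As $t$ permutes $M_0$ and does not change the coordinates $j$ and $-i$, we get (i) and (ii).

In (iii) we have $w_j=w_{-i}=0$. So $tw=w$ and $\Phi_e(w)=0$, and the elements $w'_j$, $w'_{-i}$, $f(w,u)$, $f(w,v)$ lie in $K$. Thus $b,c\in KI$ and $\Phi_\sigma(w)\in K^2I$, and \eqref{deltah} gives the assertion.
\end{proof}

\begin{corollary}\label{commlevel}
We have $[\U(K,\Gamma),E(I)]\leq\U((K,\Gamma)\ast I)$. Moreover, $[H,E(I)]\leq\U(\lev(H)\ast I)$ for any subgroup $H$ of $\U_{2n+1}(R,\Delta)$.
\end{corollary}
\begin{proof}
The group $E(I)$ is generated by the elements ${}^\tau T_{ij}(a)$ with $\tau\in E$, $a\in I$, and $[\sigma,{}^\tau T_{ij}(a)]={}^\tau[\sigma^\tau,T_{ij}(a)]$. Since $E$ normalises all principal congruence subgroups and $\lev(H^\tau)=\lev(H)$, it remains to apply Lemma \ref{comm}(i) to $\sigma^\tau$.
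\end{proof}

The next argument is the one used in \cite{vs} and \cite{hvz} for linear and even-dimensional unitary groups.

\begin{corollary}\label{three}
Let $V=E\cap\U(K,\Gamma)$. Then
\[[V,E(I)]\leq[E(K,\Gamma),E(I)]\cdot E((K,\Gamma)\ast I).\]
\end{corollary}
\begin{proof}
All these groups are normal in $E$, and $E(I)=[E,E(I)]$. By the three subgroups lemma, $[V,E(I)]\leq[[V,E],E(I)]\cdot[[V,E(I)],E]$. Now use Corollary \ref{commlevel} and Theorem \ref{scf}.
\end{proof}

\section{The subnormal structure of the groups $\U_{2n+1}(R,\Delta)$}
In this section, up to and including Theorem \ref{main}, $(I,\Omega)$ is an odd form ideal and $H$ is a subgroup of $\U_{2n+1}(R,\Delta)$ normalised by $E(I,\Omega)$, hence by $E(I)$. Write $\lev(H)=(J,\Sigma)$ and $F=[H,E(I)]$. For $m\geq1$ set
\begin{align*}
(J_m,\Sigma_m)&=(J,\Sigma)\ast I^m, & V_m&=E\cap\U(J_m,\Sigma_m),\\
F_m&=F\cdot[V_m,E(I)], & W_m&=E\cap\U(J_m,\Omega^{J_m}_{\min}).
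\end{align*}
The groups $V_m$ and $W_m$ are normal in $E$. By Theorem \ref{scf} and Corollary \ref{commlevel},
\[F\leq H\cap V_1,\qquad [V_m,E(I^k)]\leq V_{m+k},\qquad [W_m,E(I)]\leq W_{m+1}.\]
If $N$ is normal in $E$, then $[FN,E(I)]\leq F[N,E(I)]$, since $[gv,t]={}^g[v,t]\,[g,t]$. Together with Lemma \ref{relations}(ii),(vi) this gives
\begin{equation}\label{basic}
[FV_m,E(I)]\leq F_m,\qquad E(J_{m+1})\leq F_m\leq FV_{m+1}.
\end{equation}
Our aim is to show that $E(J_m,\Sigma_m)\leq F_m$ for all $m\geq 6$.

As in \cite{preusser}, we shall apply statements proved for $H$ to its conjugates $H^\tau$, $\tau\in E$. This replaces $F$ and $F_m$ by $F^\tau$ and $F_m^\tau$, and leaves $J_m$, $\Sigma_m$, $V_m$ and $W_m$ unchanged.

\subsection{Generators of the ideal $JI$}
Let $\Theta'=\Theta_{\hb}\setminus\{\pm1,\pm2\}$, and let $P$ be the group of all elements of $E$ fixing $e_1$ and $e_2$.

\begin{lemma}\label{ideal}
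Let $K$ be an involution invariant ideal containing $J_2$. Suppose that $g_{1r},g_{2r}\in K$ whenever $r\in\Theta'$ and $g\in F^\tau$ with $\tau\in P$. Then $J_1\subseteq K$.
\end{lemma}
\begin{proof}
Congruences between vectors are taken modulo $M(K)$.

\medskip\noindent{\bf Step 1.} Let $g\in F^\tau$ with $\tau\in P$, and put $c=g_{11}-1\in J_1$. We show that
\begin{equation}\label{eigen}
ge_l\equiv e_l(1+c)\quad\text{for all }l\neq-1,-2.
\end{equation}
Let $r\in\Theta'$ and $w=ge_r$. If $\xi\in P$ fixes $e_r$, then $\xi w={}^\xi g\,e_r$, and so $(\xi w)_1,(\xi w)_2\in K$. Take for $\xi$ successively $e$, $T_{1,-2}(1)$, $T_{1l}(1)$ with $l\in\Theta'\setminus\{r\}$, and $S_1(\alpha)$ with $\alpha\in\Delta$. We find that $w_l\in K$ for all $l\neq r$ and that $\overline{J_\Delta}\mu w_0\subseteq K$. Thus $ge_r\equiv e_rg_{rr}$.

Let $k\in\{1,2\}$. Applying this to $g^{T_{kr}(1)}$ gives $g(e_r+e_k)\equiv(e_r+e_k)x$ for some $x\in R$. Hence $ge_k\equiv e_kx+e_r(x-g_{rr})$. The same formula for $-r$ shows that $g_{rk}\in K$. Therefore $ge_k\equiv e_kg_{rr}$, and \eqref{eigen} follows.

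\medskip\noindent{\bf Step 2.} Let $\rho\in H^\tau$ with $\tau\in P$, and let $t=e+A$ with $A=A_{ij}(a)$, $a\in I$. Apply \eqref{eigen} to $g=t^{-1}\rho^{-1}t\rho$ and multiply by $\rho t$. Since $cI\subseteq J_2\subseteq K$, we get
\begin{equation}\label{star}
A\rho e_l-\rho Ae_l\equiv\rho e_lc\quad\text{for all }l\neq-1,-2,
\end{equation}
where $c\in J_1$ depends on $\rho$ and $A$.

Suppose first that $i\in\{1,2\}$ and $j\in\Theta'$. Put $\pi=e^{ii}+e^{-j,-j}$. For $l\in\{1,2,-j\}$ we have $Ae_l=0$. As $(e-\pi)A=0$, it follows from \eqref{star} that $e_lc\equiv\rho^{-1}\pi\rho e_lc$. So the $3\times3$ submatrix of $\rho^{-1}\pi\rho$ with indices $1,2,-j$ is the identity modulo $K:Rc$. This submatrix is the product of a $3\times2$ and a $2\times3$ matrix, so its determinant is $0$. Hence $c\in K$.

Now \eqref{star} with $l=j$ reads
\[\rho e_ia\equiv e_ia\rho_{jj}-e_{-j}\lambda_{ij}\bar a\rho_{-i,j}.\]
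Comparing the cases $j=3$ and $j=-3$ we obtain $\rho e_ia\equiv e_ias$, where $s=\rho_{33}$. Put $K'=K:I$, and call an index $l$ \textit{good} if $\rho e_l-e_ls\in M(K')$. We have shown that $1$ and $2$ are good. Applying $\rho^{-1}$ to $\rho e_1-e_1s$, we see that $s$ is invertible modulo $K'$.

\medskip\noindent{\bf Step 3.} Suppose that $j\neq-1,-2$ is good, that $i\neq\pm j$, and that there is a $k\in\{1,2\}$ with $k\neq\pm i,\pm j$. The $k$-th coordinate of \eqref{star} for $l=k$ gives $\rho_{kk}c\in K$. Since $\rho_{kk}$ is invertible modulo $K'$ and $c\in I$, we get $c\in K$. Then \eqref{star} for $l=j$ gives $\rho e_ia\equiv A\rho e_j\equiv e_ias$. Thus $i$ is good. Using the pairs $(i,j)=(r,1)$ with $r\in\Theta'$, and then $(-1,3)$ and $(-2,3)$, we conclude that all hyperbolic indices are good.

Finally let $(y,z)\in\Delta$ and $\xi=S_3(y,z)\in P$. What we have proved applies also to $\rho^\xi$, with the same $s$ modulo $K'$ because $\xi$ fixes $e_1$. Hence $\rho w-ws\in M(K')$ for $w=\xi e_{-3}=e_{-3}+e_0y+e_3\bar z$, and therefore for $w=e_0y$. So every element of $H$ is a scalar modulo $K'$. This means that $J\subseteq K'$, i.e. $J_1\subseteq K$.
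\end{proof}

\subsection{Linearisation}
A \textit{symbol} of an element $g\in V_m$ is a matrix $Y\in M_{2n}(J_m)$ with $Y\equiv g_{\hb}-e\bmod J_{m+1}$. Let $\LL_m$ be the set of all symbols of elements of $F\cap V_m$. We identify a matrix whose row and column $0$ vanish with its hyperbolic part. For $r\neq\pm p$ put
\[D_{rp}(c)=c(e^{rr}-e^{pp})+\bar c(e^{-p,-p}-e^{-r,-r}).\]

\begin{lemma}\label{lie}
Let $m,k\geq1$, and let $g,h\in V_m$ have symbols $Y,Z$.
\begin{enumerate}[(i)]
\item $Y+Z$ is a symbol of $gh$.
\item If $t=e+A\in E(I^k)$ with $A\in M_{2n}(I^k)$, then $\{A,Y\}$ is a symbol of $[t,g]\in V_{m+k}$.
\item $\LL_m$ is an additive group. If $a\in I^k$, then $\{A_{ij}(a),\LL_m\}$ and $\{D_{rp}(a),\LL_m\}$ are contained in $\LL_{m+k}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first components of the elements of $\Sigma_1$ lie in $J_\Delta I$. Hence $ve_l\in e_l+M_0I$ for all $v\in V_1$. The matrix $g-e$ maps $M_0$ into $M(J_m)$, and so it maps $M_0I$ into $M(J_{m+1})$. Now (i) follows from $gh-e=(g-e)h+(h-e)$.

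Similarly, (ii) follows from $[t,g]-e=\{A,g-e\}t^{-1}g^{-1}$, because $\{A,g-e\}$ maps $M_0$ into $M(J_{m+k})$ and $t^{-1}g^{-1}e_l\in e_l+M_0I$. Assertion (iii) is a consequence of (i), (ii) and the identity
\[{}^{T_{pr}(1)}T_{rp}(a)=e+A_{rp}(a)-A_{pr}(a)-D_{rp}(a).\qedhere\]
\end{proof}

A symbol does not determine an element of $V_m$ modulo $V_{m+1}$, since it ignores the form parameter. The next lemma deals with this and leads from symbols back to transvections. The \textit{skew diagonal} consists of the positions $(l,-l)$.

\begin{lemma}\label{extract}
Let $m\geq 1$, $Z\in\LL_m$ and $a,b\in I$, and let $p,q,r$ have distinct absolute values. Suppose that $\{A_{qr}(a),Z\}$ vanishes outside the skew diagonal and the positions $(q,p)$, $(-p,-q)$. Then $T_{qr}(abZ_{rp})\in F_{m+2}$.
\end{lemma}
\begin{proof}
Choose $g\in F\cap V_m$ with symbol $-Z$. Then $h=[g,T_{qr}(a)]\in F\cap V_{m+1}$ has the symbol $\{A_{qr}(a),Z\}$, whose entry at $(q,p)$ is $x=aZ_{rp}$. Put $K=J_{m+1}$, $\alpha=\delta_h(e_{-q})$, $\beta=\delta_h(e_r)$ and
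\[v=S_q(\alpha)^{-1}S_{-r}(\beta)^{-1}T_{qp}(-x)h\in V_{m+1}.\]
We claim that $v\in V_{m+2}$. Note that $K\subseteq I$, so $K^2\subseteq J_{m+2}$.

Let $w$ be a test vector and $w'$ its image under some element of $V_{m+1}$. The hyperbolic coordinates of $w'-w$ lie in $K$. So at least one of $w'_{-q}$, $w'_p$ lies in $K$, and \eqref{deltaT} gives $\delta_{T_{qp}(-x)}(w')\in\br{K^2}\subseteq\Sigma_{m+2}$. Next, for $\gamma=(y,z)\in\Sigma_{m+1}$ and any $k$ we have
\[\delta_{S_k(\gamma)}(w')\equiv\gamma\circ w_{-k}\bmod\Sigma_{m+2}.\]
Indeed, $\gamma\circ w'_{-k}\equiv\gamma\circ w_{-k}$ by \eqref{circ}. The element $\bar w'_{-k}\bar y\mu w'_0$ from \eqref{deltaS} lies in $KI$, because $\bar y\mu J_\Delta\subseteq K$, and $w'_0\in J_\Delta I$ if $w=e_l$, while $w'_{-k}\in K$ if $w\in e_0J_\Delta$.

It now follows from \eqref{cocycle} that
\[\delta_v(w)\equiv\minus\alpha\circ w_{-q}\minus\beta\circ w_r\+\delta_h(w)\bmod\Sigma_{m+2}.\]
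The right hand side vanishes for $w=e_{-q}$ and $w=e_r$. For the other test vectors it lies in $\Sigma_m\circ J_mI\+\br{J_m^2I}\subseteq\Sigma_{m+2}$, by Lemma \ref{comm}(iii). Thus $\delta_v(w)\in\Sigma_{m+2}$ for all test vectors $w$.

By Lemma \ref{lie}(i), all entries of $v_{\hb}-e$ off the skew diagonal lie in $J_{m+2}$. (For the position $(-p,-q)$, use \eqref{inverse} and the position $(q,p)$.) The second component of $Q(ve_l)\in\Sigma_{m+2}$ is congruent to $v_{-l,l}$ or $\bar v_{-l,l}$ modulo $K^2$. So the skew diagonal entries lie in $J_{m+2}$ too, and the claim is proved.

Hence $T_{qp}(x)S_{-r}(\beta)S_q(\alpha)=hv^{-1}\in FV_{m+2}$. By Lemma \ref{relations}(ii),(iii), the commutator of this element with $T_{pr}(b)$ is $T_{qr}(xb)$. It lies in $F_{m+2}$ by \eqref{basic}.
\end{proof}

\subsection{Short root transvections}

\begin{lemma}\label{entries}
Let $g\in F$ and $x\in I^{m-1}$, and let $p,q,r$ have distinct absolute values.
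\begin{enumerate}[(i)]
\item If $m\geq5$, then $T_{qr}(g_{pq}x)\in F_m$.
\item If $m\geq6$, then $T_{pr}(g_{pq}x)\in F_m$ and $T_{-q,r}(g_{pq}x)\in F_m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Y=g_{\hb}-e\in\LL_1$. Both products of $A_{qp}(a)$ and $A_{rp}(b)$ are zero, so
\[Z(b):=\{A_{rp}(b),\{A_{qp}(a),Y\}\}=-A_{rp}(b)YA_{qp}(a)-A_{qp}(a)YA_{rp}(b).\]
This matrix vanishes outside the rows $r,q,-p$ and the columns $p,-q,-r$. There it has the form
\[\begin{array}{c|ccc}
&p&-q&-r\\ \hline
r&bz_1&bz_2&0\\
q&bz_3&0&\bar bz_4\\
-p&*&\bar bz_5&\bar bz_6
\end{array}\]
where $z_1,\dots,z_6$ do not depend on $b$, and $z_1=-ag_{pq}$.

(i) Let $a\in I^{m-4}$ and $b,c,d\in I$. Then $Z(b)\in\LL_{m-2}$. The matrix $\{A_{qr}(c),Z(b)\}$ vanishes outside the positions $(q,p)$, $(-p,-q)$ and $(q,-q)$. Lemma \ref{extract} gives $T_{qr}(-g_{pq}abcd)\in F_m$. The products $abcd$ generate $I^{m-1}$ additively.

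(ii) By (i), $T_{qr}(g_{pq}I^{m-2})\subseteq F_{m-1}\leq FV_m$. Taking commutators with $T_{pq}(I)$ and using \eqref{basic}, we obtain the first assertion.

For the second let $a\in I^{m-5}$ and $b,c,d,d'\in I$. By Lemma \ref{lie}(iii),
\[Z'=\{D_{rp}(c),Z(b)\}-Z(bc)\in\LL_{m-2}.\]
The bracket with $D_{rp}(c)$ multiplies the entries containing $z_1,\dots,z_6$ by $2c$, $c$, $c$, $\bar c$, $\bar c$, $2\bar c$, respectively. Hence $Z'$ vanishes outside $(r,p)$, $(-p,-r)$ and $(-p,p)$, and $Z'_{rp}=-abcg_{pq}$. Consequently $\{A_{-q,r}(d),Z'\}$ vanishes outside $(-q,p)$ and $(-p,q)$. Lemma \ref{extract}, with $-q$ in place of $q$, gives $T_{-q,r}(-g_{pq}abcdd')\in F_m$.
\end{proof}

\begin{proposition}\label{short}
If $m\geq6$, then $E(J_m)\leq F_m$.
\end{proposition}
\begin{proof}
Let $K$ be the set of all $x\in R$ such that $T_{1,-2}(xI^{m-1})$ and $T_{1,-2}(\bar xI^{m-1})$ are contained in $F_m$. This is an involution invariant ideal, and it contains $J_2$ by \eqref{basic}. By Lemma \ref{relations}(i), one may replace $T_{1,-2}$ by $T_{2,-1}$ in its definition.

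Let $g\in F$, $r\in\Theta'$ and $(k,l)\in\{(1,-2),(2,-1)\}$. The first assertion of Lemma \ref{entries}(ii) gives $T_{kl}(g_{kr}I^{m-1})\subseteq F_m$. The second, applied to $g^{-1}$, gives $T_{kl}(g'_{-r,-k}I^{m-1})\subseteq F_m$. By \eqref{inverse} it follows that $g_{kr}\in K$.

The elements of $P$ fix $e_1$, $e_2$ and preserve the coordinates $w_{-1}=B(e_1,w)$ and $w_{-2}=B(e_2,w)$. So they commute with $T_{1,-2}(R)$, and $K$ does not change when $H$ is replaced by $H^\tau$ with $\tau\in P$. Thus Lemma \ref{ideal} applies and yields $T_{1,-2}(J_m)\subseteq F_m$.

This conclusion holds for $H^\tau$ for every $\tau\in E$. Hence $F_m$ contains all $E$-conjugates of $T_{1,-2}(J_m)$, and these generate $E(J_m)$.
\end{proof}

\subsection{Extra short root transvections}
We first strengthen Proposition \ref{short}. The proof rests on the centrality of mixed commutators modulo the elementary subgroup of the product level, a property exploited for even-dimensional unitary groups in \cite{vz}.

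\begin{lemma}\label{central}
If $m\geq6$, then $[W_{m-1},E(I)]\leq F_m$.
\end{lemma}
\begin{proof}
Let $C=\{w\in W_{m-1}\mid[w,t]\in F_m\text{ for all }t\in E(I)\}$. For $w\in W_{m-1}$ and $t\in E(I)$ the commutator $[w,t]$ lies in $W_m$, so by Theorem \ref{scf} it is central in $E$ modulo $E(J_m)$. Hence
\[[ww',t]\equiv[w,t][w',t]\quad\text{and}\quad[{}^\tau w,t]\equiv[w,t^\tau]\bmod E(J_m)\]
for $w,w'\in W_{m-1}$ and $\tau\in E$. Since $E(J_m)\leq F_m$, the set $C$ is a normal subgroup of $E$. In particular it does not change when $H$ is replaced by $H^\tau$.

Let $K=\{x\in R\mid T_{ij}(xI^{m-2})\subseteq C\}$. By Lemma \ref{relations}(i),(ii), this is an involution invariant ideal which does not depend on $(i,j)$. By \eqref{basic}, $C$ contains $W_{m-1}\cap FV_m$, and $F_{m-1}\leq FV_m$. Hence $J_2\subseteq K$, and Lemma \ref{entries}(i), with $m-1$ in place of $m$, shows that $g_{pq}\in K$ whenever $p\neq\pm q$ and $g\in F^\tau$, $\tau\in E$. Lemma \ref{ideal} gives $J_1\subseteq K$, i.e. $E(J_{m-1})\leq C$. By Corollary \ref{three},
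\[[W_{m-1},E(I)]\leq[E(J_{m-1}),E(I)]\cdot E(J_m)\leq F_m.\qedhere\]
\end{proof}

\begin{proposition}\label{all}
If $m\geq6$, then $E(J_m,\Sigma_m)\leq F_m$.
\end{proposition}
\begin{proof}
Let $\Gamma$ be the set of all $\alpha\in\Sigma$ such that $S_l(\alpha\circ a_1\cdots a_m)\in F_m$ for all $l$ and all $a_1,\dots,a_m\in I$. It is a $\circ$-stable subgroup, and it contains $\Omega^J_{\min}$ by Proposition \ref{short}. So $(J,\Gamma)$ is an odd form ideal.

It suffices to show that $\Gamma=\Sigma$. For then, by \eqref{circ} and Proposition \ref{short}, $F_m$ contains $S_l(\Sigma_m)$ for all $l$. Applying this to all $H^\tau$, we see that it contains the $E$-conjugates of these groups as well.

\medskip\noindent{\bf Step 1.} Let $\sigma\in H$, $\gamma\in\Delta$, $\tau=S_{-1}(\gamma)$ and $\rho=\sigma^\tau$. We show that $Q(\rho e_i)\in\Gamma$ for all $i$.

As $\lev(H^\tau)=(J,\Sigma)$, the matrix $\rho$ is a scalar $s$ modulo $J$, and all $Q(\rho e_l)$ lie in $\Sigma$. Put $(j,k)=(2,3)$ if $i=\pm1$, and $(j,k)=(1,i)$ otherwise. Then $j\neq\pm i$ and $k\neq\pm1,\pm j,-i$. Let $a_1,\dots,a_m\in I$, and set
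\[h=[\rho,T_{ij}(sa_1)]\in F^\tau,\qquad\alpha=Q(\rho e_i)\circ a_1\in\Sigma_1.\]
By Lemma \ref{comm}(ii) there is a $\beta\in\Sigma_1$ such that $\delta_h(w)\equiv\alpha\circ w_j\+\beta\circ w_{-i}$ modulo $\Omega^{J_1}_{\min}$ for all $w\in M_0$. By \eqref{cocycle} and \eqref{deltaS}, $S_i(\beta)^{-1}S_{-j}(\alpha)^{-1}h\in W_1$. Thus
\[S_{-j}(\alpha)S_i(\beta)\in F^\tau W_1.\]
Take the commutator with a suitable element of $T_{k,-j}(I)$. By Lemma \ref{relations}(iii),(iv) we get $S_k(\alpha\circ a_2)\in F^\tau W_2$. By Lemma \ref{relations}(v), this transvection commutes with $\tau$ modulo $E(J_2)\leq W_2$. Hence it lies in $FW_2$.

Given $l$, choose indices $k=k_2,k_3,\dots,k_m=l$ with $k_{\nu+1}\neq\pm k_\nu$, which is possible since $n\geq3$. Repeated use of Lemma \ref{relations}(iv) gives $S_{k_\nu}(\alpha\circ a_2\cdots a_\nu)\in FW_\nu$ for $\nu\leq m-1$, and finally
\[S_l(\alpha\circ a_2\cdots a_m)\in F\,[W_{m-1},E(I)]\,E(J_m)\leq F_m\]
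by Lemma \ref{central} and Proposition \ref{short}. So $Q(\rho e_i)\in\Gamma$.

\medskip\noindent{\bf Step 2.} The case $\gamma=0$ of Step 1 shows that $\Gamma$ contains the generators $Q(\sigma e_i)$ of Definition \ref{level}. The other generators can be written as
\[\zeta=Q(\sigma e_0y)\+(0,z)\minus\gamma\circ\sigma_{ii},\qquad\gamma=(y,z)\in\Delta.\]
Let $\tau=S_{-1}(\gamma)$ and $w=\sigma\tau e_1=\sigma e_0y+\sigma e_1+\sigma e_{-1}z$. We compute in $J_\Delta\times R$ modulo its normal subgroup $\Gamma$. Since $\sigma$ is a scalar modulo $J$, the elements
\[f(\sigma e_{-1}z,\sigma e_1),\qquad f(\sigma e_1+\sigma e_{-1}z,\sigma e_0y),\qquad w_1-\sigma_{ii}\]
lie in $J$. Hence \eqref{Qsum} gives $Q(w)\equiv Q(\sigma e_0y)\+(0,z)$, and \eqref{deltaS} gives
\[Q(\sigma^\tau e_1)=Q(\tau^{-1}w)\equiv\minus\gamma\circ\sigma_{ii}\+Q(\sigma e_0y)\+(0,z).\]
The left hand side lies in $\Gamma$ by Step 1, and the right hand side is conjugate to $\zeta$. Thus $\zeta\in\Gamma$, and $\Gamma=\Sigma$.
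\end{proof}

\subsection{The sandwich theorems}

\begin{theorem}\label{main}
Let $(R,\Delta)$ be a commutative Hermitian form ring, $n\geq3$ and $(I,\Omega)$ an odd form ideal. If $H\leq\U_{2n+1}(R,\Delta)$ is normalised by $\EU_{2n+1}((R,\Delta),(I,\Omega))$, then
\[\EU_{2n+1}((R,\Delta),\lev(H)\ast I^{6})\leq H\leq\CU_{2n+1}((R,\Delta),\lev(H)).\]
\end{theorem}
\begin{proof}
The second inclusion is Theorem \ref{known}(i). Let $m\geq6$. By Corollary \ref{three}, Proposition \ref{all} and \eqref{basic},
\begin{align*}
[V_m,E(I)]&\leq[E(J_m,\Sigma_m),E(I)]\cdot E(J_{m+1},\Sigma_{m+1})\\
&\leq[FV_{m+1},E(I)]\cdot F_{m+1}=F_{m+1}.
\end{align*}
Hence $F_m\leq F_{m+1}$, and therefore
\[E(J_6,\Sigma_6)\leq F_6\leq F_7\leq\dots\leq F_{12}=F\cdot[V_{12},E(I)].\]
We have $F\leq H$, and $[V_{12},E(I)]\leq E(J_{12},\Sigma_{12})\leq H$ by Theorems \ref{scf} and \ref{known}(iii).
\end{proof}

The passage to subnormal subgroups is by the usual induction, cf. \cite[Theorem 43]{preusser}.

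\begin{theorem}\label{subnormal}
Let $E\leq G\leq\U_{2n+1}(R,\Delta)$ and $H\lhd_dG$ with $d\geq1$. Write $\lev(H)=(J,\Sigma)$ and $k=\frac{6^d-1}{5}$. Then
\[\EU_{2n+1}((R,\Delta),(J^k,\Omega^{J^k}_{\min}\+\Sigma\circ J^{k-1}))\leq H\leq\CU_{2n+1}((R,\Delta),(J,\Sigma)).\]
\end{theorem}
\begin{proof}
We must show that $E(\lev(H)\ast J^{k-1})\leq H$. For $d=1$ this is Theorem \ref{main} with $I=R$. Let $d>1$, $H\lhd H_1\lhd_{d-1}G$ and $k'=\frac{6^{d-1}-1}{5}$. Since $\lev(H)\subseteq\lev(H_1)$, the induction hypothesis gives $E(J^{k'})\leq H_1$. So $E(J^{k'})$ normalises $H$, and Theorem \ref{main} yields $E(\lev(H)\ast J^{6k'})\leq H$. Finally, $6k'=k-1$.
\end{proof}

\section{The optimality of the exponent}
In this section we work with one particular Hermitian form ring. Let $R_0=\mathbb{Z}[a]/(4,a^6)$, and let $N$ be the free $R_0$-module with basis $x_{pq}$ $(p,q\in\Theta_{\hb})$. Make $R=R_0\oplus N$ a ring by setting $N^2=0$, and give it the $R_0$-linear involution with $\bar x_{pq}=-x_{-q,-p}$. Put
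\[\lambda=1,\qquad\mu=0,\qquad\Delta=\{(0,z)\mid z\in N,\ \bar z=-z\},\qquad I=aR.\]
Then $(R,\Delta)$ is a Hermitian form ring and $I$ is involution invariant. The elements of $\U_{2n+1}(R,\Delta)$ have trivial row and column $0$, so we regard them as $2n\times2n$ matrices. Below, $\tr$ is the ordinary trace of a matrix.

\begin{lemma}\label{trace}
Let $g\in\GL_{2n}(R_0)$ be the reduction modulo $N$ of an element of $E(I)$. Then $\tr(g)\tr(g^{-1})=0$.
\end{lemma}
\begin{proof}
For $W\in M_{2n}(R_0)$ define $W^\dagger$ by $(W^\dagger)_{pq}=W_{-q,-p}$. This is a trace preserving antiautomorphism. By \eqref{inverse}, $\tau^{-1}=\tau^\dagger$ for the reduction $\tau$ of any element of $E$. In particular $\tr(g^{-1})=\tr(g)$.

By Lemma \ref{relations}(vi), $g=(e+Y_1)\cdots(e+Y_m)$, where each $Y_\nu$ has the form $\tau A_{ij}(c)\tau^{-1}$ with $\tau$ as above and $c\in aR_0$. Thus $Y_\nu=W_\nu-W_\nu^\dagger$ with $W_\nu=c\,\tau e^{ij}\tau^{-1}$. It follows that $\tr(Y_\nu)=0$, $Y_\nu^\dagger=-Y_\nu$ and $\tr(Y_\nu Y_\kappa)=2\tr(W_\nu Y_\kappa)$. Expanding the product, we get
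\[\tr(g)\equiv2n+\sum_{\nu<\kappa}\tr(Y_\nu Y_\kappa)\bmod a^3R_0.\]
So $\tr(g)=2u+a^3v$ with $u,v\in R_0$, and $\tr(g)^2=4u^2+4uva^3+a^6v^2=0$.
\end{proof}

\begin{theorem}\label{sharp}
Let $n\geq3$, and let $(R,\Delta)$ and $I$ be as above. There is a subgroup $H$ of $\U_{2n+1}(R,\Delta)$, normalised by $\EU_{2n+1}((R,\Delta),(I,\Omega^I_{\min}))$, such that no odd form ideal $(J,\Sigma)$ satisfies \eqref{sandwich} with $k=5$.
\end{theorem}
\begin{proof}
Let $X=(x_{pq})\in M_{2n}(N)$ and $\sigma=e+X$. Then $\sigma^{-1}=e-X$, so $\sigma$ satisfies \eqref{inverse} and hence preserves $B$. Also $Q(\sigma e_l)=(0,\pm x_{-l,l})\in\Delta$. By \eqref{Qsum}, $\sigma\in\U_{2n+1}(R,\Delta)$. Let $H$ be the group generated by the $E(I)$-conjugates of $\sigma$. Since $N^2=0$, each element of $H$ has the form $e+Y$, where $Y$ is an integral linear combination of matrices $gXg^{-1}$ with $g$ as in Lemma \ref{trace}.

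Define an additive map $\theta:M_{2n}(N)\to R_0$ by
\[\theta(Y)=\sum_{p,q}(\text{coefficient of }x_{pq}\text{ in }Y_{pq}).\]
Then $\theta(gXg^{-1})=\sum_{p,q}g_{pp}g'_{qq}=\tr(g)\tr(g^{-1})=0$. Hence $\theta(h-e)=0$ for all $h\in H$. On the other hand,
\[\theta(T_{12}(a^5x_{12})-e)=\theta(a^5x_{12}e^{12}+a^5x_{-2,-1}e^{-2,-1})=2a^5\neq0.\]
So $T_{12}(a^5x_{12})\notin H$. But if $H\leq\CU(J,\Sigma)$, then $x_{12}=\sigma_{12}\in J$ by Theorem \ref{known}(i), and so $T_{12}(a^5x_{12})\in E(JI^5)$. Thus the two inclusions in \eqref{sandwich} cannot both hold for $k=5$.
\end{proof}

\begin{remark}
In this example $R$ is a finite local ring and $\Delta=\{0\}\times\Lambda$, so the group is Bak's $\U_{2n}(R,\Lambda)$. Hence $6$ is also the optimal exponent for the even-dimensional unitary groups. The example uses a nontrivial involution and the fact that $2$ is not invertible. It leaves open whether smaller exponents hold for special families of form rings.
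\end{remark}

\begin{thebibliography}{99}
\bibitem{bp} A. Bak, R. Preusser, \textit{The E-normal structure of odd dimensional unitary groups}, J. Pure Appl. Algebra 222 (2018), 2823--2880.
\bibitem{habdank} G. Habdank, \textit{A classification of subgroups of $\Lambda$-quadratic groups normalized by relative elementary groups}, Adv. Math. 110 (1995).
\bibitem{hvz} R. Hazrat, N. Vavilov, Z. Zhang, \textit{Relative unitary commutator calculus, and applications}, J. Algebra 343 (2011); arXiv:0911.5510.
\bibitem{preusser} R. Preusser, \textit{The subnormal structure of classical-like groups over commutative rings}, J. Group Theory (2021), doi:10.1515/jgth-2020-0136; arXiv:2009.03057.
\bibitem{vas1} L. N. Vaserstein, \textit{The subnormal structure of general linear groups}, Math. Proc. Cambridge Philos. Soc. 99 (1986), 425--431.
\bibitem{vas2} L. N. Vaserstein, \textit{The subnormal structure of general linear groups over rings}, Math. Proc. Cambridge Philos. Soc. 108 (1990), 219--229.
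\bibitem{vavilov} N. A. Vavilov, \textit{A note on the subnormal structure of general linear groups}, Math. Proc. Cambridge Philos. Soc. 107 (1990).
\bibitem{vs} N. A. Vavilov, A. V. Stepanov, \textit{Standard commutator formulae, revisited}, Vestnik St. Petersburg Univ. Math. 43 (2010).
\bibitem{vz} N. Vavilov, Z. Zhang, \textit{Commutators of relative and unrelative elementary unitary groups}, arXiv:2004.00576.
\bibitem{wilson} J. S. Wilson, \textit{The normal and subnormal structure of general linear groups}, Proc. Cambridge Philos. Soc. 71 (1972), 163--177.
\bibitem{you} H. You, \textit{Subgroups of classical groups normalized by relative elementary groups}, J. Pure Appl. Algebra 216 (2012).
\bibitem{zhang} Z. Zhang, \textit{Subnormal structure of non-stable unitary groups over rings}, J. Pure Appl. Algebra 214 (2010), 622--628.
\end{thebibliography}

\end{document}
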